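\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}

\title{\textbf{An Elementary Proof of the Degree Bound for Totally Invariant Divisors of the Projective Space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mabed bounded the degree of a totally invariant prime divisor of $\p^{n}$ in terms of the dimension of its singular locus. We give a short proof of this bound, by showing directly that the degree is one. Besides the choice of a transverse line, the argument uses only the Leibniz rule and the fact that $n+1$ forms with no common zero in $\p^{n}$ are a regular sequence.
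\end{abstract}

\section{Introduction}

We work over $\C$. An endomorphism of $\p^{n}$ is called non trivial if it is given by forms of degree $q\geq 2$ with no common zero. A divisor $X\subset\p^{n}$ is totally invariant if $f^{-1}(X)=X$, as sets, for some non trivial endomorphism $f$. The linearity conjecture (see \cite{bcs}) predicts that the components of such a divisor are hyperplanes.

The smooth case follows from the work of Cerveau--Lins Neto \cite{cln} and Beauville \cite{beauville}. Prime divisors of degree $n+1$ were ruled out by Hwang--Nakayama \cite{hn}, and those of degree $n\geq 2$ by H\"oring \cite{horing}. Mabed extended H\"oring's comparison of logarithmic Chern classes and obtained the following bound \cite[Thm 1.2]{mabed}, whose non normal case relies on \cite{hn}.

\begin{thm}\label{thmA}
Let $X\subset\p^{n}$ be a totally invariant prime divisor of degree $d$. Put $l=\dim X_{sing}$, with $l=-1$ when $X$ is smooth. Then
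\[
d<\binom{n}{l+1}^{1/(n-l-1)}+1.
\]
\end{thm}

More is known today. Broustet and H\"oring \cite{bh} proved the conjecture for normal divisors, by means of Bernstein--Sato polynomials and Milnor monodromy. Luo and Meng \cite{lm} then presented a proof for subvarieties of any codimension. It rests on a relative version of the Scheja--Storch socle theorem, Grothendieck residues and duality on a singular variety. Matsuzawa and Yoshikawa \cite{my} gave a second proof, through a Bott vanishing theorem for relative Du Bois complexes. Both proofs yield the next statement, and therefore Theorem \ref{thmA}.

\begin{thm}\label{thmB}
Every totally invariant prime divisor of $\p^{n}$ has degree one.
\end{thm}

The contribution of this note is a one-page proof of these two theorems, given in Section \ref{secbound}. It is a computation in the polynomial ring. It uses no cohomology, residue or Chern class, and none of the results quoted above.

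The closest earlier argument is that of \cite{lm}, and we share its general plan: iterate $f$ until $q$ is large, cut $X$ by a transverse line, and find forms of degree independent of $q$ which separate the fibres of $f$ over the intersection points. Our Lemma \ref{keylm} is a counterpart, for divisors, of the socle property in \cite[Claim 3.2]{lm}. It also expresses the fact, basic to \cite{horing} and \cite{mabed}, that logarithmic forms pull back to logarithmic forms. The simplification comes from two observations. The required forms can be read off from this lemma as coefficients, with no duality. Moreover, the product of two of them is a multiple of the equation of $X$, so no point count is needed.

\section{Bound of the degree}\label{secbound}

Let $h\in\C[x_{0},\dots,x_{n}]$ be an irreducible form of degree $d$ and let $X=\{h=0\}$. Let $f=(F_{0}:\dots:F_{n})$ be an endomorphism given by forms of degree $q\geq 2$, with $f^{-1}(X)=X$. The form $h(F_{0},\dots,F_{n})$ has degree $dq$ and vanishes exactly on $X$. By the Nullstellensatz we get the classical identity (see \cite{fs})
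\begin{equation}\label{eqinv}
h(F_{0},\dots,F_{n})=\lambda h^{q},\qquad \lambda\in\C^{*}.
\end{equation}

We need one textbook fact, which follows from Macaulay's unmixedness theorem \cite[Thms 17.6 and 17.7]{matsumura}.

\begin{prop}\label{propreg}
Forms $G_{0},\dots,G_{n}$ of positive degrees with no common zero in $\p^{n}$ are a regular sequence. That is, for every $i$ and every polynomial $U$,
\[
UG_{i}\in(G_{0},\dots,G_{i-1})\quad\Longrightarrow\quad U\in(G_{0},\dots,G_{i-1}).
\]
\end{prop}

The following lemma is obtained by differentiating \eqref{eqinv} once.

\begin{lm}\label{keylm}
Assume that $(1:0:\dots:0)$ is a smooth point of $X$ with tangent hyperplane $\{x_{1}=0\}$. Then, for every partial derivative $\partial=\partial/\partial x_{j}$,
\[
h\,\partial F_{1}\in(F_{1},\dots,F_{n}).
\]
\end{lm}

\begin{proof}
Put $J=(F_{1},\dots,F_{n})$. The assumption means that $h\equiv c\,x_{0}^{d-1}x_{1}$ modulo $(x_{1},\dots,x_{n})^{2}$ for some $c\in\C^{*}$. Substituting $F_{i}$ for $x_{i}$ and using \eqref{eqinv}, we get
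\[
\lambda h^{q}\equiv c\,F_{0}^{d-1}F_{1}\pmod{J^{2}}.
\]
In particular $h^{q}\in J$. The Leibniz rule gives $\partial(J^{2})\subset J$, hence
\[
\lambda q\,h^{q-1}\partial h\equiv c\,F_{0}^{d-1}\partial F_{1}\pmod{J}.
\]
After multiplication by $h$ the left side lies in $J$, so $F_{0}^{d-1}h\,\partial F_{1}\in J$. Proposition \ref{propreg}, applied to $F_{1},\dots,F_{n},F_{0}$, allows us to cancel $F_{0}^{d-1}$.
\end{proof}

We now apply the lemma at two different points of $X$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that $d\geq 2$, so that $n\geq 2$. Replacing $f$ by an iterate, we may assume that $q>2d-2$.

\medskip
\emph{Choice of coordinates.} A general line $L$ meets $X$ transversally in $d$ smooth points. Let $P$ and $Q$ be two of them. Choose linear equations $x_{1}$ of the tangent hyperplane at $P$, $x_{0}$ of the tangent hyperplane at $Q$, and $x_{2},\dots,x_{n}$ of $L$. The two hyperplanes meet $L$ only at $P$ and only at $Q$ respectively. So these $n+1$ linear forms have no common zero, and we take them as coordinates. Then $P=(1:0:\dots:0)$ and $Q=(0:1:0:\dots:0)$. Since $L\not\subset X$, we can rescale $x_{0}$ so that $(1:1:0:\dots:0)\notin X$.

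The forms
\begin{equation}\label{eqseq}
F_{2},\ \dots,\ F_{n},\ h,\ F_{0}-F_{1}
\end{equation}
have no common zero, because such a zero would be a point of $X$ sent by $f$ to $(1:1:0:\dots:0)$. By Proposition \ref{propreg} they are a regular sequence. We put $I=(F_{2},\dots,F_{n})$. This ideal contains no nonzero form of degree less than $q$.

\medskip
\emph{Two forms of degree $d-1$.} As $F_{1}$ and $F_{0}$ are not constant, there are partial derivatives $\partial$ and $\partial'$ with $\partial F_{1}\neq 0$ and $\partial'F_{0}\neq 0$. Apply Lemma \ref{keylm} at $P$, and then at $Q$ with the indices $0$ and $1$ exchanged. Taking homogeneous components, we obtain forms $A$ and $B$ of degree $d-1$ such that
\begin{equation}\label{eqAB}
h\,\partial F_{1}\equiv AF_{1},\qquad h\,\partial'F_{0}\equiv BF_{0}\pmod{I}.
\end{equation}
If $A$ were zero, we would have $h\,\partial F_{1}\in I$, and then $\partial F_{1}\in I$ because \eqref{eqseq} is regular. This is impossible for a nonzero form of degree $q-1$. Thus $A\neq 0$, and in the same way $B\neq 0$.

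\medskip
\emph{Their product.} By \eqref{eqAB},
\[
AB\,(F_{0}-F_{1})\equiv h\,(A\,\partial'F_{0}-B\,\partial F_{1})\pmod{I}.
\]
Since \eqref{eqseq} is regular, it follows that $AB\in I+(h)$. But $AB$ has degree $2d-2<q$, so $AB\in(h)$. The irreducible form $h$, of degree $d$, therefore divides one of the nonzero forms $A$, $B$ of degree $d-1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Theorem \ref{thmB}, $X$ is a hyperplane. Hence $d=1$ and $l=-1$, and the inequality reads $1<\binom{n}{0}^{1/n}+1=2$.
\end{proof}

\section{Reducible divisors and cones}

This section is not needed for Theorem \ref{thmA}. It recovers the second theorem of \cite{mabed}, on cones, from the following description. The description is the divisorial case of \cite[Thm 1.1]{my}, and we deduce it from Theorem \ref{thmB} by standard arguments.

\begin{cor}\label{corred}
A reduced divisor of $\p^{n}$ is totally invariant if and only if its equation is a product of linearly independent linear forms.
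\end{cor}

\begin{proof}
A union of coordinate hyperplanes is totally invariant under $(x_{0}^{2}:\dots:x_{n}^{2})$. Conversely, suppose that $f^{-1}(X)=X$ and let $X_{1},\dots,X_{r}$ be the components of $X$. The map $f$ is finite and surjective, so it permutes them. After iterating, we may assume that $f(X_{i})=X_{i}$ for all $i$ and that $q\geq r$. The hypersurface $f^{-1}(X_{i})$ is a union of components of $X$, so it equals $X_{i}$. By Theorem \ref{thmB}, $X_{i}$ has a linear equation $\ell_{i}$, and \eqref{eqinv} gives $\ell_{i}(F_{0},\dots,F_{n})=\lambda_{i}\ell_{i}^{q}$ with $\lambda_{i}\neq 0$.

A relation $\sum a_{i}\ell_{i}=0$ thus implies $\sum a_{i}\lambda_{i}\ell_{i}^{q}=0$. On a general affine line with parameter $t$, the $\ell_{i}$ become nonzero multiples of polynomials $t-t_{i}$ with distinct $t_{i}$. As $q\geq r$, the powers $(t-t_{i})^{q}$ are linearly independent by the Vandermonde determinant. So all the $a_{i}$ vanish.
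\end{proof}

\begin{cor}[{\cite[Thm 1.3]{mabed}}]
Let $h\in\C[x_{0},\dots,x_{k}]$ be a form and let $n\geq k$. If the cone $\{h=0\}\subset\p^{n}$ is totally invariant, then so is $\{h=0\}\subset\p^{k}$.
\end{cor}

\begin{proof}
We may assume that $h$ is square-free. By Corollary \ref{corred}, it is a product of independent linear forms. These divide $h$, so they involve only $x_{0},\dots,x_{k}$. Now apply Corollary \ref{corred} in $\p^{k}$.
\end{proof}

\section{Conclusion}

We end by locating the role of each hypothesis in Section \ref{secbound}. The contradiction comes from the irreducibility of $h$ only at the last step. For the reducible form $h=x_{0}x_{1}$ and the map $F_{i}=x_{i}^{q}$, the congruences \eqref{eqAB} hold with $A=qx_{0}$ and $B=qx_{1}$. The relation $AB=q^{2}h$ is then the factorization of $h$.

The characteristic matters only for the existence of nonzero partial derivatives of $F_{0}$ and $F_{1}$. Euler's formula provides them as soon as $q$ is invertible in the ground field. The proof of Theorem \ref{thmB} is therefore valid over any algebraically closed field whose characteristic does not divide $q$. The Frobenius morphism shows that some condition of this kind is necessary.

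Finally, the argument depends on $X$ being defined by a single equation. It does not replace \cite{lm} and \cite{my} for subvarieties of higher codimension.

\end{document}
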